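\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Xset}{\mathsf{X}}
\newcommand{\Yset}{\mathsf{Y}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\title{Forgetting for non-ergodic Hidden Markov Models:\\
an entropy criterion and a sharp signal-to-noise threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the filter of a non-ergodic
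Hidden Markov Model to forget its initial distribution. It applies to models
with positive transition densities that are stationary up to a change of frame.
The condition is that the observations supply information on the current state
as fast as the signal produces entropy. For a random walk in any dimension, it
gives forgetting for every translation-invariant or stationary random sensor,
with a bound of order $(\log n/n)^{1/2}$ that does not depend on the sensor.
For a linear signal and a spatially mixing sensor, forgetting is exponential,
subexponential or absent according as the local information rate of the sensor
is larger than, equal to or smaller than the sum of the positive Lyapunov
exponents. We deduce that there are scalar models $X_k=aX_{k-1}+\zeta_k$,
$Y_k=h(X_k)+\sigma\eps_k$, with smooth $h$ and Gaussian noises, whose filter is
stable below a positive critical noise level and unstable above it.
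\end{abstract}

\section{Introduction and notations}

In a Hidden Markov Model (HMM), a Markov chain $\{X_k\}_{k\ge0}$, the signal, is
seen only through noisy measurements $\{Y_k\}_{k\ge1}$. They take their values
in standard Borel spaces $\Xset$ and $\Yset$. The signal has transition kernel
$Q$. Given the signal, the measurements are independent, and $Y_k$ has density
$g(X_k,\cdot)$ with respect to a $\sigma$-finite measure $\mu$. We call $g$ the
\emph{sensor}. We write $\PP_\nu$ for the law of the model when $X_0\sim\nu$,
and we abbreviate the index $\delta_x$ to $x$. The law of $X_n$ given
$Y_{1:n}=(Y_1,\dots,Y_n)$ is the filter
\[
\phi_{\nu,n}(B)=\frac1{p_{\nu,n}}\int\nu(dx_0)\prod_{k=1}^n
Q(x_{k-1},dx_k)\,g(x_k,Y_k)\,\one_B(x_n),
\]
where the normalizing constant $p_{\nu,n}$ is the likelihood of $Y_{1:n}$. We
say that the filter \emph{forgets}, or is stable, if
\[
\lim_{n\to\infty}\tv{\phi_{\nu,n}-\phi_{\nu',n}}=0\quad\text{a.s.,}
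\qquad\text{for all initial laws }\nu,\nu'.
\]

For ergodic signals this property is well understood. Exponential forgetting
was obtained under two-sided bounds on $Q$ \cite{AZ,DMG}, and later under local
versions of these bounds \cite{KV,DFMP}. Van Handel \cite{vHerg} proved that
the filter of an aperiodic positive Harris recurrent signal forgets as soon as
$g>0$. His proof relies on the stationary law of the signal.

In the absence of a stationary law, most results ask the observations to locate
the signal. Budhiraja and Ocone \cite{BO} and Oudjane and Rubenthaler \cite{OR}
treated models of the type $X_k=f(X_{k-1})+\zeta_k$, $Y_k=h(X_k)+\eps_k$ with
small observation noise, so that a rate of contraction beats a rate of
expansion. Gassiat, Landelle and Moulines \cite{GLM} (see also \cite{DGLM})
removed the restriction on the noise, and allowed misspecified observations,
when $h$ is invertible up to a bounded error. Van Handel \cite{vHinf,vHunif}
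derived forgetting at every noise level from observability. Sharp conditions,
of detectability type, are known for finite state spaces \cite{vHobs} and for
linear models with Gaussian noises; see \cite{OP} and, for recent quantitative
results and a survey, \cite{NP}.

These works leave two questions open. The first is what happens when the
observations do not locate the signal, as for a random walk seen through a
bounded function or in noisy images. The second is whether a condition on the
signal-to-noise ratio is ever needed. In his study of unstable signals, van
Handel \cite[Section 1]{vHunif} remarked that he knew of no filter that loses
stability when this ratio crosses a positive threshold. Transitions have since
been found for stationary signals in infinite dimension \cite{RvH}, but there
stability is lost when the noise is \emph{small}.

We answer both questions through an exact balance between entropy and
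information. Call a model homogeneous if it is stationary up to a change of
frame (Definition~\ref{def:hom}). Let $\Lambda$ be the rate at which the signal
produces entropy, and $\In$ the rate at which the observations supply
information on the current state. Theorem~\ref{thm:criterion} states that the
filter forgets if and only if $\In=\Lambda$. For random walks $\Lambda=0$, so
that forgetting requires no observability at all. For linear dynamics $\Lambda$
is the sum of the positive Lyapunov exponents. When the sensor is spatially
mixing, we compute $\In$ and obtain a complete phase diagram
(Theorem~\ref{thm:threshold}). Theorem~\ref{thm:fixed} carries the transition
over to a scalar model with a fixed observation function. It shows that the
noise condition, which \cite{GLM} removed for invertible $h$, cannot be removed
in general. Unlike \cite{GLM}, we assume that the observations come from the
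model, with an arbitrary initial law.

Several ideas are borrowed. Theorem~\ref{thm:criterion} transposes to filtering
the entropy criterion for the Liouville property of random walks, due to
Derriennic \cite{Der} and to Kaimanovich and Vershik \cite{KaVe}, and extended
to random environments in \cite{KKR}. The passage from entropy increments to
rates follows \cite{BDKY}. Relative entropy was applied to filter stability in
\cite{COC,MY}. Lemma~\ref{lem:switch} is a variant of the two-copy argument of
\cite{KV,DFMP,GLM}, and the first moment bound that follows it is the usual one
for random codes. The sum of the positive Lyapunov exponents is familiar from
data-rate theorems \cite{NE,MS,Li}, which concern the size of the estimation or
control error. Transitions in the ability to track a walker in noisy images are
studied in the physics literature \cite{KL,MN}. To our knowledge, none of these
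works gives the criterion or the threshold for forgetting proved here.

Section~\ref{sec:main} contains the general criterion, and
Section~\ref{sec:models} the results for state-space models. The remaining
proofs occupy Sections~\ref{sec:pf1} to \ref{sec:pf4}. We write $D$ for
relative entropy, $I$ for mutual information and $H$ for differential entropy,
with an index $x$ when they are computed under $\PP_x$. The chain rule and the
data processing inequality are used in their general form \cite{Gray}. The
total variation norm is the total mass, so that Pinsker's inequality reads
$\tv{\alpha-\beta}^2\le2D(\alpha\|\beta)$.

\section{Main results}\label{sec:main}

We work under the following assumptions.
\begin{itemize}
\item[(H1)] The sensor $g$ is everywhere positive.
\item[(H2)] The measures $Q(x,\cdot)$, $x\in\Xset$, are mutually absolutely
continuous.
\end{itemize}
Assumption (H2) holds for additive noise with a positive density, and entails
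no recurrence. It implies that the laws of $\{X_k,Y_k\}_{k\ge1}$ under
$\PP_\nu$ and $\PP_{\nu'}$ are equivalent, with density
$(d\nu Q/d\nu'Q)(X_1)$. For this process, the words ``almost surely'' therefore
do not depend on the initial law.

Put $\En_1=0$ and, for $n\ge2$,
\[
m_n(x)=I_x(X_1;X_n\mid Y_{1:n-1}),\qquad
\En_n(x)=I_x(X_{n-1};X_n\mid Y_{1:n-1}).
\]
The first quantity is the memory that the filter keeps of the first step. The
second measures the spread of the filter: when $X_k=f(X_{k-1})+\zeta_k$ and the
entropies are finite,
\begin{equation}\label{eq:additive}
\En_n(x)=H_x(X_n\mid Y_{1:n-1})-H(\zeta_1).
\end{equation}
The next two propositions, proved in Section~\ref{sec:pf1}, relate forgetting
to the memory and the memory to the spread.

\begin{prop}\label{prop:memory}
Assume (H1) and (H2), and let $x\in\Xset$.
\begin{itemize}
\item[(i)] The sequence $m_n(x)$ is non-increasing and, for every $\nu$,
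\begin{equation}\label{eq:rate}
\PE_\nu\tv{\phi_{\nu,n}-\phi_{x,n}}\le
\Big(2\,m_n(x)\int\frac{d\nu Q}{dQ(x,\cdot)}\,d\nu Q\Big)^{1/2}.
\end{equation}
\item[(ii)] If $m_n(x)\to0$, the filter forgets. If the filter forgets and
$m_2(x)<\infty$, then $m_n(x)\to0$.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:chain}
For all $n\ge2$ and $x\in\Xset$,
\[
\En_n(x)=m_n(x)+Q\En_{n-1}(x),\qquad
I_x(X_{n-1};X_n)=I_x(Y_{1:n-1};X_n)+\En_n(x).
\]
\end{prop}

To cover random sensors, we let $Q$ and $g$ depend measurably on an environment
$\omega$ in a standard Borel space $\Omega$. The environment is known to the
filter and does not change with time; $\Omega$ may be a single point. A
starting point is then a pair $z=(\omega,x)$.

\begin{defn}[Homogeneous model]\label{def:hom}
Two starting points $z,z'$ are \emph{isomorphic} if there are bimeasurable
bijections $\alpha_k$ of $\Xset$ and $\beta_k$ of $\Yset$ such that the law of
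$\{\alpha_k(X_k),\beta_k(Y_k)\}_{k\ge1}$ under $\PP_z$ is the law of
$\{X_k,Y_k\}_{k\ge1}$ under $\PP_{z'}$. The model is \emph{homogeneous} if
there are a probability $\pi$ on $\Omega\times\Xset$ and a measurable map
$\Gamma$ of $\Omega\times\Xset$ into itself such that $\Gamma(z)$ is isomorphic
to $z$ for every $z$, and $\Gamma(\omega,X_1)\sim\pi$ when
$(\omega,X_0)\sim\pi$.
\end{defn}

The map $\Gamma$ moves the frame with the signal. A signal with an invariant
probability is homogeneous for any sensor, with $\Gamma$ the identity.
Section~\ref{sec:models} gives transient and unstable examples. A bar will
denote integration of the starting point with respect to $\pi$.
\begin{itemize}
\item[(H3)] The model is homogeneous and $\bar I(X_1;X_2)<\infty$.
\end{itemize}

\begin{thm}\label{thm:criterion}
Assume (H3), and assume (H1) and (H2) in every environment. The limits
\[
\Lambda=\lim_{n\to\infty}n^{-1}\bar I(X_{n-1};X_n),\qquad
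\In=\lim_{n\to\infty}n^{-1}\bar I(Y_{1:n-1};X_n)
\]
exist, and $0\le\In\le\Lambda<\infty$. Moreover
\begin{equation}\label{eq:balance}
\bar m_n\le\frac{\bar\En_n}{n-1},\qquad
\lim_{n\to\infty}\bar m_n=\lim_{n\to\infty}\frac{\bar\En_n}{n}=\Lambda-\In .
\end{equation}
The filter forgets in almost every environment if and only if $\In=\Lambda$.
\end{thm}

\begin{proof}
Mutual informations are unchanged by bijections, so $\En_n\circ\Gamma=\En_n$.
By homogeneity, $Q\En_{n-1}$ and $\En_{n-1}$ have the same integral under
$\pi$. Proposition~\ref{prop:chain} then gives
\[
\bar\En_n=\bar m_2+\dots+\bar m_n .
\]
The terms of this sum are non-increasing, and
$\bar m_2=\bar\En_2\le\bar I(X_1;X_2)<\infty$. Hence
$\bar m_n\le\bar\En_n/(n-1)$, and $\bar\En_n/n$ has the same limit as
$\bar m_n$. The model with no observations ($\Yset$ a single point) is also
homogeneous, and the same argument shows that $\Lambda$ exists and is finite.
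The second identity of Proposition~\ref{prop:chain} now yields the existence of
$\In$ and \eqref{eq:balance}.

By dominated convergence, $\Lambda-\In=\int\lim_nm_n\,d\pi$. Since $m_2$ is
finite $\pi$-almost everywhere, the last assertion follows from
Proposition~\ref{prop:memory}(ii).
\end{proof}

\begin{cor}\label{cor:monotone}
Under the assumptions of Theorem~\ref{thm:criterion}, the following hold, with
forgetting understood in almost every environment.
\begin{itemize}
\item[(i)] If the signal forgets, that is, $\tv{\nu Q^n-\nu'Q^n}\to0$ for all
$\nu,\nu'$, then so does the filter.
\item[(ii)] Suppose that a second sensor, satisfying the same assumptions with
the same $\pi$, is obtained by passing each observation through a Markov
kernel. If its filter forgets, then so does the filter of the first sensor.
\end{itemize}
\end{cor}

\begin{proof}
Applied with no observations, the theorem shows that the signal forgets if and
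only if $\Lambda=0$. This gives (i). For (ii), processing the observations
leaves $\Lambda$ unchanged and cannot increase $\In$.
\end{proof}

Part (i) is a non-ergodic counterpart of the theorem of \cite{vHerg}. It is
false without homogeneity; see Remark~\ref{rem:sign}.

\section{Nonlinear state-space models}\label{sec:models}

Let $\Xset=\R^d$ and
\[
X_k=f(X_{k-1})+\zeta_k ,
\]
where $f$ is measurable and the $\zeta_k$ are i.i.d.\ and independent of $X_0$.
From now on every sensor satisfies (H1), and we assume the following.
\begin{itemize}
\item[(E1)] The density $\gamma$ of $\zeta_1$ is positive, continuous and
bounded, and $\PE|\zeta_1|^p<\infty$ for some $p\in(0,1]$.
\end{itemize}
Then (H2) holds and $H(\zeta_1)$ is finite. Several results also use the next
assumption.
\begin{itemize}
\item[(E2)] We have $f(x)=Ax$ for a matrix $A$, and the sensor is
\emph{equivariant}: there is a measurable action $\{T_v\}$ of $\R^d$ on $\Yset$
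that preserves $\mu$ and satisfies $g(x+v,T_vy)=g(x,y)$.
\end{itemize}
Here are three equivariant sensors. The noises $\eps_k$ are i.i.d.\ and
independent of everything else.
\begin{itemize}
\item[(S1)] Linear observations $Y_k=CX_k+\eps_k$, with $T_vy=y+Cv$.
\item[(S2)] Images $Y_k=\psi(\cdot-X_k)+\eps_k$, where
$\psi\in C_c^\infty(\R^d)$ and $\eps_k$ is a spatial white noise. Here $\mu$ is
the law of white noise and $T_v$ is translation.
\item[(S3)] Refreshed random sensors $Y_k=(h_k,O_k)$ with
$O_k=h_k(X_k)+\sigma\eps_k$. The $h_k$ are i.i.d.\ stationary random fields,
independent of the signal, and $T_v(h,o)=(h(\cdot-v),o)$.
\end{itemize}

\subsection{Linear dynamics and random walks}

\begin{prop}\label{prop:linear}
Assume (E1) and (E2), and let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of
$A$. Then (H3) holds with $\pi=\delta_0$, $m_n(x)$ does not depend on $x$, and
\[
\Lambda=\sum_{i=1}^d\log^+|\lambda_i| .
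\]
\begin{itemize}
\item[(i)] If all $|\lambda_i|\le1$, the filter forgets and $m_n=O(\log n/n)$.
\item[(ii)] Consider (S1), where $\eps_1$ has a positive density and a finite
moment of some positive order. The filter forgets if and only if the
restriction of $A$ to $N=\bigcap_{k\ge0}\ker CA^k$ has no eigenvalue of modulus
larger than one.
\end{itemize}
\end{prop}

Part (i) covers random walks and their integrals, such as the constant velocity
models used in tracking. Part (ii) allows heavy tails in both noises, and its
condition is weaker than detectability. For random walks, equivariance can be
relaxed.

\begin{prop}\label{prop:walk}
Assume (E1) and $f(x)=x$, and put
$\kappa_n=\{H_0(X_n)-H(\zeta_1)\}/(n-1)$, so that $\kappa_n=O(\log n/n)$.
\begin{itemize}
\item[(i)] For every equivariant sensor, $m_n\le\kappa_n$.
\item[(ii)] Let $\{\theta_v\}$ be a measurable action of $\R^d$ on $\Omega$
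that preserves a probability $\mathbb Q$, and suppose that
$g^\omega(x+v,y)=g^{\theta_v\omega}(x,y)$. Then the filter forgets for
$\mathbb Q$-almost every $\omega$, and
$\int m_n(\omega,x)\,\mathbb Q(d\omega)\le\kappa_n$ for all $x$.
\item[(iii)] For every sensor, the upper limit as $r\to\infty$ of the average
of $m_n$ over the ball $\{|x|\le r\}$ is at most $\kappa_n$.
\end{itemize}
\end{prop}

Part (ii) applies to $Y_k=h(X_k)+\eps_k$ when $h$ is a fixed realization of any
stationary random field, as in navigation over a known terrain. For standard
Gaussian steps, \eqref{eq:rate} and (i) give
\[
\PE_x\tv{\phi_{x,n}-\phi_{x',n}}\le
e^{|x-x'|^2/2}\sqrt{\frac{d\log n}{n-1}} .
\]
The right-hand side does not depend on the sensor or on the noise level. The
same bound holds on average over the terrain in case (ii), and on average over
the translates of $(x,x')$ in case (iii). It is optimal up to the logarithm,
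since the distance has order $n^{-1/2}$ when there are no observations.

\begin{rem}\label{rem:sign}
The average in (iii) cannot be dropped. Let $X$ be the standard Gaussian walk
in $\R^3$, and $Y_k=X_kX_k^\top+\eps_k$ with standard Gaussian matrices
$\eps_k$. By the Borel--Cantelli lemma, eventually $|X_k|\ge k^{1/10}$ and
$|\zeta_k|+|\eps_k|\le\log k$. Let $e_k$ be a leading unit eigenvector of
$Y_k+Y_k^\top$, with signs chosen so that $\langle e_k,e_{k-1}\rangle\ge0$.
Then $\langle e_k,X_k\rangle/|X_k|$ has a limit $V=\pm1$. Under $\PP_0$,
replacing $X$ by $-X$ preserves the observations and changes the sign of $V$.
By Lemma~\ref{lem:basic}(b) below, the filter does not forget, although the
signal does.
\end{rem}

\subsection{Unstable dynamics with a mixing sensor}

We now consider sensors that give almost independent readings at distant
points.
\begin{itemize}
\item[(E3)] The measure $\mu$ in (E2) is a probability, and
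$\chi(v)=\int g(0,y)g(v,y)\,\mu(dy)$ satisfies $\chi(0)<\infty$ and
$\limsup_{|v|\to\infty}\chi(v)\le1$.
\end{itemize}
For instance, (S2) has $\chi(v)=\exp\langle\psi,\psi(\cdot-v)\rangle$. Define
\[
J_n=\PE_0\,D\big(\PP_0(Y_{1:n}\in\cdot\mid X_{n+1})\,\big\|\,
\mu^{\otimes n}\big).
\]
This measures how far the observations are from pure noise once the endpoint of
the signal is known. Fixing the endpoint removes the instability, and we call
$J=\lim J_n/n$ the \emph{local information rate}. By convexity,
$J_n\le n\int g(0,y)\log g(0,y)\,\mu(dy)$.

\begin{thm}\label{thm:threshold}
Assume (E1)--(E3), with $A$ invertible. Then $J$ exists and
$\In=\min(J,\Lambda)$. Moreover:
\begin{itemize}
\item[(i)] If $J<\Lambda$, the filter does not forget.
\item[(ii)] If $J=\Lambda$, the filter forgets, but there are $\nu,\nu'$ such
that $n^{-1}\log\tv{\phi_{\nu,n}-\phi_{\nu',n}}\to0$ a.s.
\item[(iii)] If $J>\Lambda$, then for all $\nu,\nu'$,
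\[
\limsup_{n\to\infty}n^{-1}\log\tv{\phi_{\nu,n}-\phi_{\nu',n}}<0
\quad\text{a.s.}
\]
\end{itemize}
\end{thm}

For images, forgetting thus fails whenever $\|\psi\|_2^2<2\Lambda$. For
Gaussian random sensors, the threshold can be bounded on both sides. Consider
(S3) with standard Gaussian $\eps_k$, and with fields of the following kind.
\begin{itemize}
\item[(G)] The $h_k$ are copies of a centered stationary Gaussian field $h$
with continuous paths. Its covariance $c$ satisfies $c(0)=1$, $c(v)\to0$ as
$|v|\to\infty$, and $\PE(h(v)-h(0))^2\le b|v|^2$ for some $b>0$.
\end{itemize}

\begin{prop}\label{prop:gauss}
Assume (E1) and (G), and let $f(x)=Ax$ with $A$ invertible and $\Lambda>0$.
Then (E2) and (E3) hold. There is $\sigma_c\ge0$ such that, for $\sigma>0$,
cases (iii), (ii) and (i) of Theorem~\ref{thm:threshold} occur for
$\sigma<\sigma_c$, $\sigma=\sigma_c$ and $\sigma>\sigma_c$ respectively.
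Moreover
\[
\frac{1-e^{2\Lambda}b\varrho}{e^{2\Lambda}-1}\le\sigma_c^2\le
\frac1{e^{2\Lambda}-1},
\]
where $\varrho\in[0,\infty]$ is the supremum over $k\le n$ of the least mean
square error, under $\PP_0$, in estimating $X_k$ from $X_{n+1}$. If $d=1$ and
$A=a>1$, then $\varrho\le\operatorname{Var}(\zeta_1)/(a^2-1)$.
\end{prop}

In the scalar case, the critical signal-to-noise ratio $\sigma_c^{-2}$
therefore tends to $a^2-1$ as the variance of the state noise tends to zero.

\subsection{Unstable dynamics with a fixed sensor}

An unstable signal seen through a fixed function $h$ does not in general form a
homogeneous model. To treat it we use a second criterion, valid for every
sensor. Write $\R^d=E^u\oplus E^c$, where $E^u$ and $E^c$ are the $A$-invariant
subspaces associated with the eigenvalues of modulus $>1$ and $\le1$. Let $A_u$
be the restriction of $A$ to $E^u$, and write $x=x^u+x^c$.

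\begin{prop}\label{prop:decode}
Assume (E1). Suppose that $f(x)-Ax$ is bounded and that $A$ has no eigenvalue
of modulus one. Then $Z=\lim_nA_u^{-n}X_n^u$ exists a.s. The filter forgets if
and only if $Z$ is a.s.\ equal to a measurable function of $\{Y_k\}_{k\ge1}$.
\end{prop}

\begin{thm}\label{thm:fixed}
Let $d=1$ and $a>1$, and assume (E1). Let $h$ be as in (G), with a compactly
supported covariance, and let $\sigma_c$ be the threshold of
Proposition~\ref{prop:gauss}. For almost every realization of $h$, the filter
of the model
\[
X_k=aX_{k-1}+\zeta_k,\qquad Y_k=h(X_k)+\sigma\eps_k,\qquad\eps_k\sim N(0,1),
\]
forgets for all $0<\sigma<\sigma_c$, and fails to forget for all
$\sigma>\sigma_c$.
\end{thm}

The threshold is positive when $a^2b\operatorname{Var}(\zeta_1)<a^2-1$. One may
take $\zeta_k$ Gaussian, and $h$ the convolution of white noise with a function
in $C_c^\infty$, so that $h$ is smooth. For a fixed $h$, we do not decide the
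case $\sigma=\sigma_c$.

\section{Proofs of Propositions \ref{prop:memory} and \ref{prop:chain}}
\label{sec:pf1}

For $k\le n$, let $\phi_n^{(k)}$ be the filter started from $\delta_{X_k}$ and
run on $Y_{k+1:n}$. Under every $\PP_\nu$, it is the law of $X_n$ given
$(X_{0:k},Y_{1:n})$.

\begin{lem}\label{lem:basic}
Assume (H1) and (H2).
\begin{itemize}
\item[(a)] If $\tv{\phi_{\nu,n}-\phi_{\nu',n}}$ tends to zero in
$\PP_\nu$-probability, then it tends to zero a.s.
\item[(b)] Suppose that the filter forgets. Then
$\|\phi_n^{(k)}-\phi_{\nu,n}\|_{\mathrm{TV}}\to0$ $\PP_\nu$-a.s.\ for each $k$.
If $V$ is bounded and is, for every $n$, a function of
$(Y_{1:\infty},X_{n:\infty})$, then $V$ is a.s.\ equal to a function of
$Y_{1:\infty}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $s_n=\inf_{t\ge0}\tv{\phi_{\nu,n}-t\phi_{\nu',n}}$. Since
$|1-t|\le\tv{\phi_{\nu,n}-t\phi_{\nu',n}}$, we have
\[
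s_n\le\tv{\phi_{\nu,n}-\phi_{\nu',n}}\le2s_n .
\]
For a signed measure $\alpha$, let $M_y\alpha=g(\cdot,y)\,\alpha Q$. Then
$\int\tv{M_y\alpha}\mu(dy)\le\tv{\alpha}$. Under $\PP_\nu$, given $Y_{1:n}$,
the variable $Y_{n+1}$ has density $\ell(y)=M_y\phi_{\nu,n}(\Xset)$. On
$\{Y_{n+1}=y\}$ we have, for every $t\ge0$,
\[
s_{n+1}\le\tv{M_y(\phi_{\nu,n}-t\phi_{\nu',n})}/\ell(y).
\]
Integrating against $\ell(y)\mu(dy)$ and minimizing over $t$ shows that $s_n$
is a bounded $\PP_\nu$-supermartingale. It therefore converges a.s., which
proves (a).

(b) Condition on $(X_{0:k},Y_{1:k})$. The later observations then have their
law under $\PP_{X_k}$, and the two measures are the filters started from
$\delta_{X_k}$ and $\phi_{\nu,k}$. This gives the first claim. By the Markov
property, $\PE_\nu[V\mid X_{0:n},Y_{1:n}]$ is a function of $(Y_{1:n},X_n)$.
Hence, for $k\le n$,
\[
\big|\PE_\nu[V\mid X_{0:k},Y_{1:n}]-\PE_\nu[V\mid Y_{1:n}]\big|
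\le\|V\|_\infty\,\|\phi_n^{(k)}-\phi_{\nu,n}\|_{\mathrm{TV}} .
\]
Letting $n\to\infty$ and then $k\to\infty$ gives
$V=\PE_\nu[V\mid Y_{1:\infty}]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:memory}]
(i) By the Markov property, the chain rule and data processing,
\[
m_n(x)=I_x(X_1;X_n,Y_n\mid Y_{1:n-1})\ge I_x(X_1;X_n\mid Y_{1:n})
\ge m_{n+1}(x).
\]
The middle term equals $\PE_xD(\phi_n^{(1)}\|\phi_{x,n})$. Put
$d_n=\|\phi_n^{(1)}-\phi_{x,n}\|_{\mathrm{TV}}$. Pinsker's inequality gives
$\PE_xd_n^2\le2m_n(x)$. Since
$\phi_{\nu,n}=\PE_\nu[\phi_n^{(1)}\mid Y_{1:n}]$, Jensen's inequality gives
\begin{equation}\label{eq:change}
\PE_\nu\tv{\phi_{\nu,n}-\phi_{x,n}}\le\PE_\nu d_n
=\PE_x\Big[\frac{d\nu Q}{dQ(x,\cdot)}(X_1)\,d_n\Big].
\end{equation}
The bound \eqref{eq:rate} follows by the Cauchy--Schwarz inequality.

(ii) If $m_n(x)\to0$, the right-hand side of \eqref{eq:change} tends to zero by
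dominated convergence, for every $\nu$. Lemma~\ref{lem:basic}(a) and the
triangle inequality show that the filter forgets.

Conversely, suppose that the filter forgets and that $m_2(x)<\infty$. Let
$\tilde\PP$ be obtained from $\PP_x$ by making $X_1$ and $\{X_k,Y_k\}_{k\ge2}$
conditionally independent given $Y_1$, with the same conditional marginals.
Then $D(\PP_x\|\tilde\PP)=m_2(x)$, so the density $u=d\PP_x/d\tilde\PP$ exists
and $u\log u$ is $\tilde\PP$-integrable. Put
\[
u_n=\tilde\PE[u\mid X_1,Y_{1:n-1},X_n],\qquad
v_n=\tilde\PE[u\mid X_1,Y_{1:n-1}].
\]
By the chain rule, $m_n(x)=\tilde\PE[u_n\log u_n-v_n\log v_n]$. Given
$(X_1,Y_{1:n-1})$, the law of $X_n$ is $\phi_{n-1}^{(1)}Q$ under $\PP_x$ and
$\phi_{x,n-1}Q$ under $\tilde\PP$. The density of the first with respect to the
second is $u_n/v_n$. Therefore
\[
\tilde\PE|u_n-v_n|=\PE_x\|\phi_{n-1}^{(1)}Q-\phi_{x,n-1}Q\|_{\mathrm{TV}}
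\le\PE_xd_{n-1},
\]
which tends to zero by Lemma~\ref{lem:basic}(b). The martingale $v_n$
converges, so $u_n$ converges in probability to the same limit. Both
$u_n\log u_n$ and $v_n\log v_n$ lie between $-1/e$ and a conditional
expectation of $u\log u$, and are thus uniformly integrable. Hence
$m_n(x)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
Given $X_{n-1}$, the state $X_n$ is independent of $(X_1,Y_{1:n-1})$. The chain
rule gives
\[
\En_n(x)=I_x(X_1,X_{n-1};X_n\mid Y_{1:n-1})
=m_n(x)+I_x(X_{n-1};X_n\mid X_1,Y_{1:n-1}).
\]
By the Markov property at time $1$, the last term is $Q\En_{n-1}(x)$. For the
second identity, apply the chain rule to $I_x(Y_{1:n-1},X_{n-1};X_n)$, which
equals $I_x(X_{n-1};X_n)$.
\end{proof}

\section{Proofs of Propositions \ref{prop:linear} and \ref{prop:walk}}
\label{sec:pf2}

A random vector $V$ in $\R^m$ that has a density satisfies
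\begin{equation}\label{eq:maxent}
H(V)\le C_{m,p}+\frac mp\log(1+\PE|V|^p).
\end{equation}
This follows by comparing its law with the density proportional to
$\exp\{-|v|^p/(1+\PE|V|^p)\}$.

\begin{proof}[Proof of Proposition \ref{prop:linear}]
The maps $\alpha_k(x')=x'-A^kx$ and $\beta_k=T_{-A^kx}$ show that every $x$ is
isomorphic to $0$. The model is thus homogeneous with $\Gamma\equiv0$, and
$m_n$ is constant. We work under $\PP_0$, where
$I(X_{n-1};X_n)=H(X_n)-H(\zeta_1)$. Put $\Lambda'=\log|\det A_u|
=\sum_i\log^+|\lambda_i|$.

The vector $A_u^{-n}X_n^u=\sum_{k\le n}A_u^{-k}\zeta_k^u$ has a bounded $p$-th
moment. The $p$-th moment of $X_n^c$ grows at most polynomially. By
\eqref{eq:maxent} and subadditivity, $H(X_n)\le n\Lambda'+O(\log n)$. In
particular, (H3) holds.

For a lower bound, let $F\subset E^u$ be an $A$-invariant subspace and $F'$ a
linear complement of $F$ in $\R^d$. Write $\zeta_k=\zeta_k^F+\zeta_k^{F'}$. For
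$n\ge2$, let $\mathcal G$ be generated by
$\zeta_1^{F'},\zeta_2,\dots,\zeta_{n-1},\zeta_n^F$. Given $\mathcal G$, the
state $X_n$ is a translate of $A^{n-1}\zeta_1^F+\zeta_n^{F'}$, and these two
terms are independent. Hence
\begin{equation}\label{eq:lower}
H(X_n\mid\mathcal G)=n\log\big|\det(A|_F)\big|+O(1).
\end{equation}
Indeed, the entropies $H(\zeta_1^F\mid\zeta_1^{F'})$ and
$H(\zeta_1^{F'}\mid\zeta_1^F)$ are finite, by \eqref{eq:maxent} and the
boundedness of $\gamma$. Taking $F=E^u$ shows that $\Lambda=\Lambda'$.

(i) Here $\En_n\le H(X_n)-H(\zeta_1)=O(\log n)$, and
Theorem~\ref{thm:criterion} applies.

(ii) Suppose first that $F=N\cap E^u$ is not $\{0\}$. Then $Y_{1:n-1}$ is a
function of $\mathcal G$ and of the independent noises $\eps_k$. By
\eqref{eq:additive} and \eqref{eq:lower}, $\En_n$ grows linearly, so the filter
does not forget. Otherwise, pole placement provides a matrix $L$ such that
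$A-LC$ has spectral radius at most one. Define $\hat X_1=0$ and
$\hat X_{k+1}=A\hat X_k+L(Y_k-C\hat X_k)$. Then
\[
X_{k+1}-\hat X_{k+1}=(A-LC)(X_k-\hat X_k)+\zeta_{k+1}-L\eps_k .
\]
After decreasing $p$ if necessary, $\PE|X_n-\hat X_n|^p$ grows at most
polynomially. Since $\hat X_n$ is a function of $Y_{1:n-1}$,
\eqref{eq:additive} and \eqref{eq:maxent} give $\En_n=O(\log n)$, and the
filter forgets.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:walk}]
By \eqref{eq:additive}, $0\le\En_n\le(n-1)\kappa_n$ for every sensor and every
starting point. By \eqref{eq:maxent}, $\kappa_n=O(\log n/n)$. Part (i) follows
from \eqref{eq:balance}. In (ii), the starting point $(\omega,x)$ is isomorphic
to $\Gamma(\omega,x)=(\theta_x\omega,0)$. The model is homogeneous with
$\pi=\mathbb Q\otimes\delta_0$, and Theorem~\ref{thm:criterion} applies with
$\Lambda=0$.

For (iii), Proposition~\ref{prop:chain} and the monotonicity of $m_n$ give
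\[
(n-1)m_n\le\sum_{j=2}^nm_j=\En_n+\sum_{j=2}^{n-1}(\En_j-Q\En_j).
\]
The average of $\En_j-Q\En_j$ over a ball $B$ is bounded in absolute value by
$\|\En_j\|_\infty\,\PE|B\triangle(B+\zeta_1)|/|B|$. This tends to zero as the
radius grows.
\end{proof}

\section{Proofs of Theorem \ref{thm:threshold} and Proposition
\ref{prop:gauss}}\label{sec:pf3}

Let $\Pi_{\nu,n}$ be the law of the whole path $\{X_k\}_{k\ge0}$ given
$Y_{1:n}$, under $\PP_\nu$. For two paths $x,x'$, call an index $k\ge1$
\emph{$R$-good} if the three numbers
\[
|x_{k-1}-x'_{k-1}|,\qquad|x_k-f(x_{k-1})|,\qquad|x'_k-f(x'_{k-1})|
\]
are at most $R$. Let $N_n^R$ be the number of $R$-good indices $k\le n$.

\begin{lem}\label{lem:switch}
Assume (E1), and suppose that $f(x)-Ax$ is bounded. For every $R$ there is
$c_R\in(0,1)$ such that, for all $\nu,\nu'$ and $n$,
\[
\tv{\phi_{\nu,n}-\phi_{\nu',n}}\le
2\iint(1-c_R)^{N_n^R}\,d\Pi_{\nu,n}\,d\Pi_{\nu',n}.
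\]
\end{lem}

\begin{proof}
Define
\begin{align*}
q_k&=\gamma(x_k-f(x_{k-1}))\,\gamma(x'_k-f(x'_{k-1})),\\
\tilde q_k&=\gamma(x'_k-f(x_{k-1}))\,\gamma(x_k-f(x'_{k-1})),
\end{align*}
and $r_k=\min(q_k,\tilde q_k)/q_k$. If $k$ is $R$-good, the four arguments of
$\gamma$ lie in a compact set that depends only on $R$, so that $r_k\ge c_R$.

Under $\Pi_{\nu,n}\otimes\Pi_{\nu',n}$, the pair $(x_{0:n},x'_{0:n})$ has a
density proportional to $\prod_{k\le n}q_k\,g(x_k,Y_k)g(x'_k,Y_k)$ with respect
to the product of $\nu\otimes\nu'$ and Lebesgue measure. Multiply this density
by the weight $r_k\prod_{i<k}(1-r_i)$. The result is invariant under the
exchange of $x_{k:n}$ and $x'_{k:n}$, so it integrates
$\one_B(x_n)-\one_B(x'_n)$ to zero. The weights for $k=1,\dots,n$ add up to
$1-\prod_{k\le n}(1-r_k)$. Hence
\[
|\phi_{\nu,n}(B)-\phi_{\nu',n}(B)|\le
\iint\prod_{k\le n}(1-r_k)\,d\Pi_{\nu,n}\,d\Pi_{\nu',n},
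\]
and the lemma follows.
\end{proof}

We shall use Breiman's ergodic theorem \cite{Br} in the following form. If
$\vartheta$ is an ergodic measure-preserving map, $f_m\to f_\infty$ a.s.\ and
$\sup_m|f_m|$ is integrable, then
$n^{-1}\sum_{k\le n}f_k\circ\vartheta^k\to\PE f_\infty$ a.s.

\begin{lem}\label{lem:smb}
Assume (E1)--(E3). The limit $K=\lim n^{-1}\PE_0\log p_{0,n}$ exists in
$[0,\infty)$, and $n^{-1}\log p_{\nu,n}\to K$ a.s.\ for every $\nu$.
\end{lem}

\begin{proof}
We work under $\PP_0$. Put $U_k=T_{-X_k}Y_k$ and $\xi_k=(\zeta_k,U_k)$. By (E2)
the $\xi_k$ are i.i.d.; extend them to all $k\in\mathbb Z$. For $0\le j<k$, let
\[
\ell_{j,k}=\int g(x,Y_k)\,(\phi_{k-1}^{(j)}Q)(dx),
\]
so that $p_{0,n}=\prod_{k\le n}\ell_{0,k}$. The substitution $x_i=X_i+w_i$
turns $\gamma(x_i-Ax_{i-1})$ into $\gamma(\zeta_i+w_i-Aw_{i-1})$, and
$g(x_i,Y_i)$ into $g(w_i,U_i)$. Hence
$\ell_{j,k}=F_{k-j}(\xi_{j+1},\dots,\xi_k)$ for some measurable functions
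$F_m$.

Fix $k$, and let $\tilde\PP$ be the law of $(X_{0:k},Y_{1:k})$ when $Y_k$ is
replaced by an independent sample from $\mu$. Then
$d\PP_0/d\tilde\PP=g(X_k,Y_k)$, this density has second moment $\chi(0)$ under
$\tilde\PP$, and
\[
\ell_{j,k}=\tilde\PE[g(X_k,Y_k)\mid X_{0:j},Y_{1:k}].
\]
As functions of $j$, $\ell_{j,k}$ is a $\tilde\PP$-martingale and
$1/\ell_{j,k}$ is a $\PP_0$-martingale with mean one. The Cauchy--Schwarz
inequality and Doob's inequalities give
\[
\PE_0\max_j\ell_{j,k}\le2\chi(0),\qquad
\PP_0\Big(\max_j1/\ell_{j,k}>t\Big)\le1/t .
\]
The mean number of upcrossings of any interval by $j\mapsto1/\ell_{j,k}$ is
also bounded uniformly in $k$. By stationarity,
$f_m=\log F_m(\xi_{1-m},\dots,\xi_0)$ converges a.s., and $\sup_m|f_m|$ is
integrable. With $\vartheta$ the shift,
$\log p_{0,n}=\sum_{k\le n}f_k\circ\vartheta^k$. Breiman's theorem and
dominated convergence prove the claims for $\nu=\delta_0$, with
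$K=\PE f_\infty$. We have $K\ge0$ because $\PE_0\log p_{0,n}$ is a relative
entropy. Finally, the laws of $Y_{1:\infty}$ under $\PP_\nu$ and $\PP_0$ are
equivalent, so $p_{\nu,n}/p_{0,n}$ has a.s.\ a finite positive limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The chain rule gives $J_n=\PE_0\log p_{0,n}+I_0(Y_{1:n};X_{n+1})$. So $J$
exists, and
\begin{equation}\label{eq:JKI}
J=K+\In .
\end{equation}

\emph{Step 1: if $K>0$, forgetting is exponential.} Note that $\chi(0)\ge1$ and
$\chi(v)\le\chi(0)$, by the Cauchy--Schwarz inequality. Put $\eta=K/5$. Choose
$\delta\in(0,1/4)$ such that $\chi(0)^{4\delta}\le e^\eta$. Then choose $R$
such that $\chi(v)\le e^\eta$ for $|v|>R$ and $\PP(|\zeta_1|>R)<\delta$.

Let $B_n$ be the set of pairs of paths such that $|x_k-x'_k|\le R$ for fewer
than $4\delta n$ indices $k\in\{1,\dots,n\}$. Put
$b_n=\Pi_{\nu,n}\otimes\Pi_{\nu',n}(B_n)$. Under $\PP_\nu$, the measure
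$\Pi_{\nu,n}$ is the conditional law of the signal, and the mean of $g(x',Y_k)$
given the signal is $\chi(x'-X_k)$. Therefore
\begin{align*}
\PE_\nu[p_{\nu',n}b_n]
&=\PE_\nu\int\one_{B_n}(X,x')\prod_{k=1}^ng(x'_k,Y_k)\,\PP_{\nu'}(X\in dx')\\
&=\PE_\nu\int\one_{B_n}(X,x')\prod_{k=1}^n\chi(x'_k-X_k)\,
\PP_{\nu'}(X\in dx')\le e^{2\eta n}.
\end{align*}
By the Markov inequality and the Borel--Cantelli lemma,
$p_{\nu',n}b_n\le e^{3\eta n}$ eventually. By Lemma~\ref{lem:smb},
$p_{\nu',n}\ge e^{4\eta n}$ eventually. Thus $b_n\le e^{-\eta n}$ eventually,
a.s.

Let $C_n$ be the set of paths such that $|x_k-Ax_{k-1}|>R$ for more than
$\delta n$ indices $k\le n$. By Hoeffding's inequality,
$\PE_\nu\Pi_{\nu,n}(C_n)=\PP_\nu(X\in C_n)$ decays exponentially. So
$\Pi_{\nu,n}(C_n)$ decays exponentially a.s., and the same holds for $\nu'$. If
$(x,x')\notin B_n$ and neither path is in $C_n$, then $N_n^R\ge2\delta n-1$.
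Lemma~\ref{lem:switch} gives
\[
\tv{\phi_{\nu,n}-\phi_{\nu',n}}\le2\big\{b_n+\Pi_{\nu,n}(C_n)
+\Pi_{\nu',n}(C_n)+(1-c_R)^{2\delta n-1}\big\},
\]
which decays exponentially a.s.

\emph{Step 2: the three regimes.} If $K>0$, Step 1 and
Theorem~\ref{thm:criterion} give $\In=\Lambda$, and \eqref{eq:JKI} gives
$J>\Lambda$. If $K=0$, then $J=\In\le\Lambda$. Hence $\In=\min(J,\Lambda)$, and
$K>0$ exactly when $J>\Lambda$. Together with Theorem~\ref{thm:criterion}, this
proves (i), (iii) and the first part of (ii).

\emph{Step 3: if $K=0$, forgetting is not exponential.} Let $\nu_L$ be uniform
on $[0,L]^d$. Fix $n$, and let $\PE^\mu$ denote expectation when
$Y_{1:n}\sim\mu^{\otimes n}$. We have $\PE^\mu p_{\nu_L,n}=1$ and
\[
\PE^\mu p_{\nu_L,n}^2=\PE\prod_{k=1}^n\chi(X_k-X'_k),
\]
where $X,X'$ are independent signals started from $\nu_L$. As $L\to\infty$,
$|X_k-X'_k|\to\infty$ in probability because $A$ is invertible. By (E3),
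$p_{\nu_L,n}\to1$ in $L^2(\mu^{\otimes n})$. Moreover, for a bounded set $B$,
\[
\PE^\mu[p_{\nu_L,n}\,\phi_{\nu_L,n}(B)]=\nu_LQ^n(B)\longrightarrow0 .
\]
Both convergences hold in $\PP_0$-probability, by absolute continuity. We can
therefore choose a ball $V_n$, and then a number $L_n$, such that with
$\PP_0$-probability at least $1-n^{-2}$,
\[
\phi_{0,n}(V_n^c)\le e^{-n},\qquad
p_{\nu_{L_n},n}\,\phi_{\nu_{L_n},n}(V_n^c)\ge1/2 .
\]
Let $\nu=C\sum_nn^{-2}\nu_{L_n}$, where $C$ is the normalizing constant. The
measure $p_{\nu,n}\phi_{\nu,n}$ is linear in $\nu$. Hence a.s., for all large
$n$,
\[
\phi_{\nu,n}(V_n^c)\ge\frac{C}{2n^2p_{\nu,n}}=e^{-o(n)},
\]
by Lemma~\ref{lem:smb}. Thus $\tv{\phi_{\nu,n}-\phi_{0,n}}\ge e^{-o(n)}$, which
completes the proof of (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Let $s^2=1+\sigma^2$, and let $\varphi_t$ be the density of $N(0,t^2)$. Take
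for $\mu$ the product of the law of $h$ and $N(0,s^2)$. Then
\[
g(x,(h,o))=\varphi_\sigma(o-h(x))/\varphi_s(o),
\]
and (E2) holds. Let $\varphi^{(v)}$ be the density of the centered Gaussian
pair with variances $s^2$ and covariance $c(v)$. A Gaussian integration gives
\[
\chi(v)=\int\frac{\varphi^{(v)}(o,o)}{\varphi_s(o)}\,do=\frac1{1-c(v)/s^2},
\]
so (E3) holds. The fields are independent of the signal and $\PE O_k^2=s^2$.
Hence
\begin{align*}
J_n&=\tfrac n2\log(2\pi es^2)-H(O_{1:n}\mid h_{1:n},X_{n+1})\\
&=\tfrac n2\log(1+\sigma^{-2})-I(X_{1:n};O_{1:n}\mid h_{1:n},X_{n+1}).
\end{align*}
The second line shows that $J\le\frac12\log(1+\sigma^{-2})$. If $\hat X_k$ is a
function of $X_{n+1}$, then $O_k-h_k(\hat X_k)$ has second moment at most
$\sigma^2+b\,\PE|X_k-\hat X_k|^2$. Subadditivity of entropy and the Gaussian
entropy bound, applied in the first line, give
\begin{equation}\label{eq:Jbounds}
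\frac12\log\frac{1+\sigma^2}{\sigma^2+b\varrho}\le J(\sigma)\le
\frac12\log\frac{1+\sigma^2}{\sigma^2}.
\end{equation}

Let $\sigma<\sigma'$. If $\xi$ is a random vector, $G$ an independent standard
Gaussian vector and $0<t<1$, the relative entropy of $t\xi+\sqrt{1-t^2}\,G$
with respect to $G$ is at most $t^2$ times that of $\xi$
\cite[Theorem 5.2.1 and Proposition 5.5.1]{BGL}. Apply this to
$\xi=O_{1:n}/s$, conditionally on $(h_{1:n},X_{n+1})$, with
$t^2=(1+\sigma^2)/(1+\sigma'^2)$. We obtain $J(\sigma')\le t^2J(\sigma)$, so
$J$ is non-increasing, and strictly decreasing where it is positive. The mutual
information in the second expression of $J_n$ is non-increasing in $\sigma$,
whence
\[
0\le J(\sigma)-J(\sigma')\le
\tfrac12\log(1+\sigma^{-2})-\tfrac12\log(1+\sigma'^{-2}).
\]
Thus $J$ is continuous. The number $\sigma_c=\sup\{\sigma:J(\sigma)\ge\Lambda\}$,
with $\sup\emptyset=0$, has the stated properties, and \eqref{eq:Jbounds} gives
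the bounds on it. Finally, in the scalar case,
$X_k-a^{k-n-1}X_{n+1}=-\sum_{j=k+1}^{n+1}a^{k-j}\zeta_j$ has variance at most
$\operatorname{Var}(\zeta_1)/(a^2-1)$.
\end{proof}

\section{Proofs of Proposition \ref{prop:decode} and Theorem \ref{thm:fixed}}
\label{sec:pf4}

\begin{proof}[Proof of Proposition \ref{prop:decode}]
Write $X_k=AX_{k-1}+\eta_k$, so that $|\eta_k|\le C+|\zeta_k|$. The series
$Z=X_0^u+\sum_{j\ge1}A_u^{-j}\eta_j^u$ converges a.s.\ by (E1), and is the
stated limit. If the filter forgets, Lemma~\ref{lem:basic}(b) shows that $Z$ is
a function of the observations.

Conversely, suppose that $Z=F(Y_{1:\infty})$ a.s., and fix $\nu,\nu'$. Put
$W_k=X_k-A^kZ$. For some $\rho<1$,
\[
|W_k|\le C\rho^k|X_0|+C\sum_{j\ge1}\rho^{|k-j|}(1+|\zeta_j|),
\]
and the sum has a bounded $p$-th moment. Let $B_m$ be the set of paths for
which $|W_{k-1}|+|\zeta_k|>R$ for more than $m/4$ indices $k\le m$. Given
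$\delta>0$, the Markov inequality provides $R$ such that, for all large $m$,
the set $B_m$ has probability at most $\delta$ under both $\PP_\nu$ and
$\PP_{\nu'}$. Then $\PE_\nu\Pi_{\nu,n}(B_m)\le\delta$ and
$\PE_{\nu'}\Pi_{\nu',n}(B_m)\le\delta$. The two laws of the observations are
equivalent, so $\PE_\nu\Pi_{\nu',n}(B_m)\le\delta'$, where $\delta'$ does not
depend on $m,n$ and tends to zero with $\delta$.

By martingale convergence, the laws of $Z$ under $\Pi_{\nu,n}$ and
$\Pi_{\nu',n}$ both converge weakly to the point mass at $F(Y_{1:\infty})$,
a.s. For fixed $m$, the event $\max_{k\le m}|A^k(Z-Z')|\le1$ therefore has
probability tending to one under $\Pi_{\nu,n}\otimes\Pi_{\nu',n}$. On this
event, if neither path is in $B_m$, at least $m/2$ indices $k\le m$ are
$(2R+1)$-good. Lemma~\ref{lem:switch} gives
\[
\limsup_{n\to\infty}\PE_\nu\tv{\phi_{\nu,n}-\phi_{\nu',n}}\le
2\{\delta+\delta'+(1-c_{2R+1})^{m/2}\}.
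\]
Let $m\to\infty$, then $\delta\to0$, and apply Lemma~\ref{lem:basic}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Suppose that $c$ vanishes outside $[-\Delta,\Delta]$. The restrictions of $h$
to sets at mutual distances greater than $\Delta$ are then independent. The
variable $Z=\lim a^{-n}X_n$ has a density, so a.s.\ $Z$ is irrational and
$|X_n|\to\infty$. Let $\mathcal D_\sigma$ be the set of continuous functions
$h$ for which $Z$ is a.s.\ a function of the observations. By
Proposition~\ref{prop:decode}, it is the set of $h$ for which the filter
forgets. It is a Borel set, being the zero set of
\[
h\longmapsto\lim_n\PE_0\operatorname{Var}(\arctan Z\mid Y_{1:n}).
\]
The same formula shows that $\mathcal D_\sigma$ has probability one if and only
if $Z$ is a.s.\ a function of $(h,Y_{1:\infty})$ under the joint law.

\emph{Step 1: two reductions.} If $\sigma<\sigma'$, then
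$\mathcal D_{\sigma'}\subset\mathcal D_\sigma$, since one can add independent
noise to the observations. It is thus enough to treat each
$\sigma\ne\sigma_c$ separately. Next, modifying $h$ on a compact set affects
a.s.\ only finitely many observations. It replaces the law of $(X,Y)$ by an
equivalent one, and so preserves membership in $\mathcal D_\sigma$. For each
$r$, we may in particular replace $h$ on $[-r,r]$ by linear interpolation.
Hence $\mathcal D_\sigma$ is measurable with respect to $\{h(x):|x|\ge r\}$ for
every $r$. It is then independent of the restriction of $h$ to each compact
set, and has probability $0$ or $1$.

\emph{Step 2: a coupling.} Let $B=\pm[u,v]$ with $0<u<v<au$. Call $k\ge0$
admissible for $B$ if the intervals $a^jB$, $j>k$, are at mutual distances
greater than $\Delta$. All large $k$ are admissible. For such a $k$, the
restrictions of $h$ to these intervals are independent. Using independent
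randomizations, extend them to i.i.d.\ copies $h_j$, $j>k$, of the field, with
$h_j=h$ on $a^jB$. Take all the fields independent of the signal and the noise,
and put $O_j=h_j(X_j)+\sigma\eps_j$. Then $\{X_j,(h_j,O_j)\}_{j>k}$ follows the
refreshed model of Proposition~\ref{prop:gauss}. Moreover $Y_j=O_j$ for all
$j>k$ on the event
\[
E_{B,k}=\{X_j\in a^jB\text{ for all }j>k\}.
\]

\emph{Step 3: the case $\sigma>\sigma_c$.} By Step 1, it suffices to rule out
that $Z=F(h,Y_{1:\infty})$ a.s. Suppose that this holds. Start the signal from
a large $x>0$, and take $B=[a^{-1/3}x,a^{1/3}x]$, for which $k=0$ is
admissible. Since $\sup_j|a^{-j}X_j-x|\le\sum_ia^{-i}|\zeta_i|$, we have
$\PP_x(E_{B,0})\to1$ as $x\to\infty$.

Given the fields $h_j$, the field $h$ is independent of the signal and the
noise. So $F(h,O_{1:\infty})$ is a randomized estimator of $Z$ based on the
refreshed observations, and it equals $Z$ a.s.\ on $E_{B,0}$. By (E2), the best
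probability of guessing $Z$ exactly in the refreshed model does not depend on
$x$. This probability is therefore one, and $Z$ is a function of the refreshed
observations. By Proposition~\ref{prop:decode} the refreshed filter forgets,
which contradicts $\sigma>\sigma_c$.

\emph{Step 4: the case $\sigma<\sigma_c$.} Now $K>0$ in the refreshed model.
For $B$ as above and $k$ admissible, put $x_k=0$ and
\[
L_n=\int\prod_{j=k+1}^n\one_{a^jB}(x_j)\,
\frac{\varphi_\sigma(Y_j-h(x_j))}{\varphi_s(Y_j)}\,
\gamma(x_j-ax_{j-1})\,dx_j ,\qquad n>k.
\]
This is a function of $(h,Y_{1:n})$. We show that, a.s., $L_n\to\infty$ on
$E_{B,k}$ and $L_n$ is bounded on $\{Z\notin B\}$.

Let $p'_n$ and $\Pi'_n$ be the likelihood and the posterior of the refreshed
model started from $0$ at time $k$, computed from $(h_j,O_j)_{k<j\le n}$. On
$E_{B,k}$,
\[
L_n=p'_n\,\Pi'_n(x_j\in a^jB\text{ for }k<j\le n)\ge p'_n\,\Pi'_n(E_{B,k}).
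\]
By Lemma~\ref{lem:smb}, $p'_n\to\infty$. By martingale convergence,
$\Pi'_n(E_{B,k})$ has a positive limit a.s.\ on $E_{B,k}$. These two facts hold
when $X_k=0$, hence for any law of $X_k$ by (H2). This proves the first claim.

For the second, let $B=[u,v]$; the other sign is symmetric. Condition on a
signal path with $Z\notin B$. Let $\mathcal H_j$ be generated by $\eps_{1:j}$
and by the values of $h$ on $\{X_1,\dots,X_j\}\cup\bigcup_{k<i\le j}a^iB$. Then
\[
L_j=\int_{a^jB}\frac{\varphi_\sigma(Y_j-h(x))}{\varphi_s(Y_j)}\,\tau_j(dx),
\]
where $\tau_j$ is an $\mathcal H_{j-1}$-measurable measure of mass at most
$L_{j-1}$. Recall that $a^{-j}X_j\to Z$.
\begin{itemize}
\item If $Z<u$, then for large $j$ the interval $a^jB$ is farther than $\Delta$
from $X_1,\dots,X_j$. For $x\in a^jB$, the variable $h(x)$ is standard normal
and independent of $(\mathcal H_{j-1},Y_j)$.
\item If $Z>v$, then for large $j$ the point $X_j$ is farther than $\Delta$
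from $X_1,\dots,X_{j-1}$ and from all $a^iB$ with $i\le j$. For $x\in a^jB$,
the variable $Y_j$ has density $\varphi_s$ and is independent of
$(\mathcal H_{j-1},h(x))$.
\end{itemize}
In both cases the integrand has conditional mean one given $\mathcal H_{j-1}$.
Hence $\PE[L_j\mid\mathcal H_{j-1}]\le L_{j-1}$ for all large $j$. Since the
$L_j$ are finite and non-negative, they converge a.s., by the supermartingale
convergence theorem. This proves the second claim.

If $B$ has rational endpoints and $Z\in B$, then a.s.\ $E_{B,k}$ occurs for all
large $k$. So, up to a null set, $Z\in B$ if and only if $L_n\to\infty$ for
some admissible $k$. These countably many intervals separate the points of
$\R\setminus\{0\}$. Therefore $Z$ is a.s.\ a function of $(h,Y_{1:\infty})$,
and $\mathcal D_\sigma$ has probability one.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AZ} R. Atar and O. Zeitouni. Exponential stability for nonlinear
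filtering. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997),
697--725.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of
Markov Diffusion Operators}. Springer, 2014.

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin. Disorder,
entropy and harmonic functions. \emph{Ann. Probab.} 43 (2015), 2332--2373.

\bibitem{Br} L. Breiman. The individual ergodic theorem of information theory.
\emph{Ann. Math. Statist.} 28 (1957), 809--811.

\bibitem{BO} A. Budhiraja and D. Ocone. Exponential stability in discrete-time
filtering for non-ergodic signals. \emph{Stochastic Process. Appl.} 82 (1999),
245--257.

\bibitem{COC} J. M. C. Clark, D. Ocone and C. Coumarbatch. Relative entropy and
error bounds for filtering of Markov processes. \emph{Math. Control Signals
Systems} 12 (1999), 346--360.

\bibitem{DMG} P. Del Moral and A. Guionnet. On the stability of interacting
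processes with applications to filtering and genetic algorithms. \emph{Ann.
Inst. H. Poincar\'e Probab. Statist.} 37 (2001), 155--194.

\bibitem{Der} Y. Derriennic. Quelques applications du th\'eor\`eme ergodique
sous-additif. \emph{Ast\'erisque} 74 (1980), 183--201.

\bibitem{DFMP} R. Douc, G. Fort, E. Moulines and P. Priouret. Forgetting the
initial distribution for hidden Markov models. \emph{Stochastic Process. Appl.}
119 (2009), 1235--1256.

\bibitem{DGLM} R. Douc, E. Gassiat, B. Landelle and E. Moulines. Forgetting of
the initial distribution for nonergodic hidden Markov chains. \emph{Ann. Appl.
Probab.} 20 (2010), 1638--1662.

\bibitem{GLM} E. Gassiat, B. Landelle and E. Moulines. Forgetting of the
initial distribution for non-ergodic hidden Markov chains. arXiv preprint,
October 2008.

\bibitem{Gray} R. M. Gray. \emph{Entropy and Information Theory}, 2nd ed.
Springer, 2011.

\bibitem{KKR} V. A. Kaimanovich, Y. Kifer and B.-Z. Rubshtein. Boundaries and
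harmonic functions for random walks with random transition probabilities.
\emph{J. Theoret. Probab.} 17 (2004), 605--646.

\bibitem{KaVe} V. A. Kaimanovich and A. M. Vershik. Random walks on discrete
groups: boundary and entropy. \emph{Ann. Probab.} 11 (1983), 457--490.

\bibitem{KL} S. W. P. Kim and A. Lamacraft. The planted directed polymer:
inferring a random walk from noisy images. arXiv:2404.07263.

\bibitem{KV} M. L. Kleptsyna and A. Yu. Veretennikov. On discrete time ergodic
filters with wrong initial data. \emph{Probab. Theory Related Fields} 141
(2008), 411--444.

\bibitem{Li} M. Li, F. Liu, Y. Xiong, J. Xu and T. Liu. Sensing-limited control
of noiseless linear systems under nonlinear observations. arXiv:2601.12782.

\bibitem{MS} A. S. Matveev and A. V. Savkin. An analogue of Shannon information
theory for detection and stabilization via noisy discrete communication
channels. \emph{SIAM J. Control Optim.} 46 (2007), 1323--1367.

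\bibitem{MN} E. McCulloch and A. Nahum. Bayesian tracking of a diffusing target
in two and three dimensions. arXiv:2609.00144.

\bibitem{MY} C. McDonald and S. Y\"uksel. Stochastic observability and filter
stability under several criteria. arXiv:1812.01772.

\bibitem{NE} G. N. Nair and R. J. Evans. Stabilizability of stochastic linear
systems with finite feedback data rates. \emph{SIAM J. Control Optim.} 43
(2004), 413--436.

\bibitem{NP} M. V. H. Nguyen and S. Park. A PDE approach to quantitative
asymptotic stability of the optimal filter in the linear detectable setting.
arXiv:2610.02850.

\bibitem{OP} D. Ocone and E. Pardoux. Asymptotic stability of the optimal
filter with respect to its initial condition. \emph{SIAM J. Control Optim.} 34
(1996), 226--243.

\bibitem{OR} N. Oudjane and S. Rubenthaler. Stability and uniform particle
approximation of nonlinear filters in case of non ergodic signals.
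\emph{Stoch. Anal. Appl.} 23 (2005), 421--448.

\bibitem{RvH} P. Rebeschini and R. van Handel. Phase transitions in nonlinear
filtering. \emph{Electron. J. Probab.} 20 (2015), no. 7.

\bibitem{vHinf} R. van Handel. Discrete time nonlinear filters with informative
observations are stable. \emph{Electron. Commun. Probab.} 13 (2008), 562--575.

\bibitem{vHobs} R. van Handel. Observability and nonlinear filtering.
\emph{Probab. Theory Related Fields} 145 (2009), 35--74.

\bibitem{vHerg} R. van Handel. The stability of conditional Markov processes
and Markov chains in random environments. \emph{Ann. Probab.} 37 (2009),
1876--1925.

\bibitem{vHunif} R. van Handel. Uniform observability of hidden Markov models
and filter stability for unstable signals. \emph{Ann. Appl. Probab.} 19 (2009),
1172--1199.

\end{thebibliography}

\end{document}
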